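# The Floer equation as a semiflow, and an unstable Viterbo theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salamon and Weber identified the filtered Floer homology of a cotangent bundle with the homology of the sublevel sets of the loop space. The isomorphism between Floer homology and loop space homology has since been lifted to spectra. We lift it, at every finite action level, to spaces. For the Salamon–Weber almost complex structures $J_\varepsilon$ with $\varepsilon$ small, and for small perturbations of them, the Floer equation defines a well-posed semiflow on a sublevel set of the loop space. Without any nondegeneracy assumption, the space of Floer trajectories is shape equivalent to the sublevel set. For regular data it is a strong deformation retract of it, and the classifying space of the Floer flow category has the same homotopy type.

## 1. Introduction

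Let $M$ be a closed Riemannian manifold, $S^1=\mathbb R/\mathbb Z$ and $V\in C^\infty(S^1\times M)$. Identify $T^*M$ with $TM$ and put $H_t(q,v)=\frac12|v|^2+V_t(q)$. The classical action on $\Lambda=H^1(S^1,M)$ and the symplectic action are
$$
S(x)=\int\Big(\tfrac12|\dot x|^2-V_t(x)\Big)dt,\qquad
\mathcal A(x,v)=\int\big(\langle v,\dot x\rangle-H_t\big)dt=S(x)-\tfrac12\|v-\dot x\|_2^2. \tag{1}
$$
Write $\Lambda^b=\{S\le b\}$. In the horizontal–vertical splitting of $T(TM)$,
$$
\omega\big((\xi,\eta),(\xi',\eta')\big)=\langle\xi,\eta'\rangle-\langle\eta,\xi'\rangle,\qquad X_H=(v,-\nabla V),\qquad J_\varepsilon(\xi,\eta)=(-\varepsilon\eta,\varepsilon^{-1}\xi).
$$
For a smooth loop $J=(J_t)$ of compatible almost complex structures, the Floer equation is
$$
\partial_sz+J_t(z)\big(\partial_tz-X_H(t,z)\big)=0,\qquad z=(u,v). \tag{2}
$$

### 1.1 Known results

The main theorem of Salamon and Weber [SW] identifies the filtered Floer homology $HF^b_*(H)$ with the Morse homology of the heat flow, and hence [We2] with $H_*(\Lambda^b)$. It assumes that $S$ is Morse and $b$ is a regular value. The proof perturbs the heat flow to be Morse–Smale and matches its index one trajectories with those of (2) for $J_\varepsilon$, with $\varepsilon$ sufficiently small.

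Other proofs are due to Viterbo [Vi] and Abbondandolo–Schwarz [AS1]. The dependence on sign conventions was discovered by Kragh [Kr]. Products and the BV structure were treated in [AS2] and [Ab].

The strongest homotopical refinements I know are stable. After work of Cohen [Co], Kragh [Kr] and Côté–Kartal [CK], Blakey [Bl] proved for every closed $M$ that the framed Floer homotopy type of $T^*M$ is $\Sigma^\infty_+\Lambda$.

In finite-dimensional Morse theory the flow category also recovers the unstable homotopy type [CJS, CL, Fo]. In Floer theory much less is known:

* The space of all bounded trajectories has been used to obtain cohomological lower bounds [Ho, Ci].
* Barraud [Ba] recovers the fundamental group of certain closed symplectic manifolds, using auxiliary moduli spaces.
* Bročić and Cant [BC] show, for contact-type Hamiltonians, that (2) evolves families of loops up to bordism. They suggest looking for $\pi_1(\Lambda)$ in Floer theory.

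### 1.2 New results

Throughout, $\delta=\delta(M)>0$ is a small constant depending only on the Riemannian manifold. Let $m_\varepsilon(q,v)=(q,\varepsilon v)$.

**Definition.** $J$ is *thin at level* $a\in\mathbb R$ if there is an $\varepsilon>0$ with
$$
\varepsilon\,(1+|a|+\|V\|_{C^2})\le\delta^2
$$
such that $(m_\varepsilon)_*J_{\varepsilon t}=J_1(1+\kappa_t)$, where $\kappa$ vanishes outside the $\delta$-disc bundle and $\|\kappa\|_{C^1(\mathbb R\times TM)}<\delta$ in the Sasaki metric.

The case $\kappa=0$ is $J_\varepsilon$. We allow $\kappa\ne0$ so that transversality can be achieved.

A *half-cylinder over* $x\in\Lambda$ is a finite energy solution $z\in W^{1,4}_{\rm loc}([0,\infty)\times S^1)$ of (2) with $u(0,\cdot)=x$. No condition is imposed on $v(0,\cdot)$.

**Theorem A (the Floer semiflow).** *Let $J$ be thin at level $a$.*

1. *Over every $x\in\Lambda^a$ there is exactly one half-cylinder $z_x=(u_x,v_x)$.*
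2. *The formula $\Phi_s(x)=u_x(s,\cdot)$ defines a continuous semiflow on $\Lambda^a$. For $s>0$ the map $\Phi_s$ is $C^1$ with relatively compact image, and*
$$\frac{d}{ds}S(\Phi_sx)\le-\frac1{8\varepsilon}\|\partial_su_x(s)\|_2^2 .$$
*The left side is negative unless $x$ is a critical point of $S$.*
3. *For $J=J_\varepsilon$ and fixed $x$, the maps $u_x(s/\varepsilon,t)$ converge as $\varepsilon\to0$, locally uniformly on $[0,\infty)\times S^1$, to the solution of $u_s=\nabla_tu_t+\nabla V$ with initial value $x$.*

Let $\mathcal X^b$ be the space of finite energy solutions of (2) on $\mathbb R\times S^1$ with $\mathcal A(z(s))\le b$ for all $s$, in the $C^\infty_{\rm loc}$ topology. Put $\mathrm{ev}(z)=u(0,\cdot)$ and $X^b=\mathrm{ev}(\mathcal X^b)$.

**Theorem B (no nondegeneracy).** *Let $V$ be arbitrary, let $J$ be thin at level $a$, and let $b\le a$ be any real number. Then $\mathcal X^b$ is compact, and $\mathrm{ev}:\mathcal X^b\to\Lambda^b$ is an embedding and a shape equivalence. That is,*
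$$\mathrm{ev}^*:[\Lambda^b,Y]\to[\mathcal X^b,Y]$$
*is bijective for every absolute neighbourhood retract (ANR) $Y$. In particular, $\mathrm{ev}$ induces an isomorphism of Čech cohomology rings with any coefficients.*

*If $J=J_\varepsilon$, this holds equivariantly for every closed subgroup $G\subset O(2)\times\mathrm{Isom}(M)$ preserving $V$, with $G$-neighbourhood extensors as targets.*

Call $(V,J)$ *regular* if the critical points of $S$ in $\Lambda^a$ are nondegenerate and the linearization of (2) is onto at every element of $\mathcal X^a$. Nondegeneracy holds for generic $V$ [We1]. Given it, regular $J$ are dense among the thin ones (§6).

The *flow category* $\mathcal C^b$ has as objects the critical points in $\Lambda^b$. Its morphisms are the identities and the spaces $\overline{\mathcal M}(x,y)$ of possibly broken, unparametrized Floer trajectories.

**Theorem C (unstable Viterbo theorem).** *Let $J$ be thin at level $a$, let $(V,J)$ be regular, and let $b\le a$ be a regular value of $S$.*

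1. *$X^b\cong\mathcal X^b$ is a strong deformation retract of $\Lambda^b$.*
2. *There is a canonical homotopy equivalence $B\mathcal C^b\to\Lambda^b$, commuting with the inclusions for different $b$.*
3. *The trajectories issuing from a critical point $x$ form an open cell of dimension $\operatorname{ind}x$ in $X^b$. The cellular chain complex of this decomposition is the Floer complex, with signs obtained by orienting the cells. Hence $HF^b_*(H,J;R)\cong H_*(\Lambda^b;R)$ for every ring $R$, naturally in $b$.*

Part 3 recovers the isomorphism of [SW] at finite levels. As in [SW], the signs come from orienting the unstable manifolds of a semiflow. I do not compare them with other sign conventions; over $\mathbb Z/2$ there is nothing to compare.

Parts 1 and 2 give information that homology and suspension spectra do not contain. For example, the Floer moduli spaces and their composition maps determine all homotopy groups of $\Lambda^b$, including the fundamental group. No framings or auxiliary moduli spaces are needed.

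As in [SW], the parameter $\varepsilon$ depends on $a$, and $\Lambda$ is reached as the homotopy colimit of its sublevel sets. I do not claim that one $J$ works at all levels. Some restriction on $J$ is necessary: §7 gives a compatible $J$ for which Theorem B fails.

### 1.3 Sources of ideas

For semilinear equations $\varepsilon^2u_{ss}-u_s+\Delta u=f(u)$, the idea that the elliptic problem on a half-cylinder defines a semigroup appears in [CMS] and [VZ]. The fibre boundary condition is that of [AS1]. Finite cylinders ending on the zero section appear in [BC]. The shape argument in §5 is standard for attractors [KR]. The use of a Vietoris-type theorem for the classifying space follows [CL].

We use standard elliptic regularity and Fredholm theory for Cauchy–Riemann equations [MS, Appendices B and C], and unique continuation [FHS]. Theorems A and B use no gluing or genericity results.

## 2. Rescaling and a priori bounds

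Fix an isometric embedding $M\subset\mathbb R^N$, with second fundamental form $\mathrm{II}$. The letter $C$ denotes constants depending only on this embedding. We choose $\delta$ small in terms of finitely many of them.

Replace $z$ by $m_\varepsilon z(\varepsilon s,\varepsilon t)$ and denote the result by $z=(u,w)$. The circle becomes $\mathbb T=\mathbb R/\varepsilon^{-1}\mathbb Z$, the potential becomes $W_t=\varepsilon^2V_{\varepsilon t}$, and actions are multiplied by $\varepsilon$. We keep the other notation for the rescaled objects. With $\nabla_sz=(u_s,\nabla_sw)$, equation (2) becomes
$$
(1+\kappa)\nabla_sz=(\nabla_tw+\nabla W,\;w-u_t), \tag{3}
$$
and
$$
|W|,\ |\nabla W|,\ |\nabla^2W|,\ |\partial_t\nabla W|\le\varepsilon\delta^2. \tag{4}
$$
In particular $|\int_{\mathbb T}W|\le\delta^2$. The rescaled $\Lambda^a$ lies in the open set $\mathcal U=\{S<\delta^2\}$, and every $x\in\mathcal U$ has $\|\dot x\|_2<2\delta$.

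For maps $\zeta=(\xi,\eta)$ into $\mathbb R^{2N}$, put
$$
D\zeta=(\xi_s-\eta_t,\;\eta_s+\xi_t-\eta).
$$
Regarding $z$ as a map into $\mathbb R^{2N}$, equation (3) reads
$$
Dz=\big(-\mathrm{II}(u_t,w),\,\mathrm{II}(u_s,w)\big)-\kappa\nabla_sz+(\nabla W,0)=:P(t,z)\,dz+Q(t,z). \tag{5}
$$
Extend $P$ and $Q$ to all $z\in\mathbb R^{2N}$, using the nearest point projection, the tangential projection and a cutoff in $u$. On a convex set $\mathbb R^N\times\{|w|\le C\delta\}$ we then have
$$
|P|+|Q|+|\partial_zQ|\le C\delta,\qquad|\partial_zP|\le C. \tag{6}
$$

Call a finite energy $W^{1,4}_{\rm loc}$ solution of (3) on $Z=I\times\mathbb T$ *admissible* in each of the following cases:

* $I=[0,\infty)$, and $u(0)=x\in H^1$ with $\|\dot x\|_2<2\delta$;
* $I=[0,T]$ with $T\ge10$, the same condition holds at $s=0$, and $w(T)=0$;
* $I=\mathbb R$, and $\mathcal A(z(s))\le\delta^2$ for all $s$.

Write $\|\cdot\|_{\rm ul}$ for the supremum of the $L^4$ norms over unit squares in $Z$.

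**Lemma 1.** *Every admissible solution satisfies*
$$\int_Z|\nabla_sz|^2\le8\delta^2,\qquad\|w\|_\infty+\|dz\|_{\rm ul}\le C\delta .$$

The proof uses only (4), the support condition on $\kappa$, and a bound $\|\kappa\|_{C^1}\le C\delta$.

*Proof. Step 1: integral bounds.* We have
$$\frac d{ds}\mathcal A(z(s))=-\int\langle(1+\kappa)\nabla_sz,\nabla_sz\rangle\,dt\le-\tfrac12\|\nabla_sz\|_2^2 .$$
The action is continuous up to $\partial Z$, because the slices of $z$ vary continuously in $H^{1/2}\cap C^0$. By (1), $\mathcal A\le3\delta^2$.

Also $\mathcal A\ge-\delta^2$. For finite $T$ this follows from $w(T)=0$. Otherwise it follows from (1), since $\|w-u_t\|_2\le2\|\nabla_sz\|_2\to0$ along a sequence $s_n\to\infty$. This proves the energy bound.

Next,
$$\mathcal A=\tfrac12\|w\|_2^2+\int\langle w,u_t-w\rangle-\int W\ \ge\ \tfrac14\|w\|_2^2-\|u_t-w\|_2^2-\delta^2 .$$
Hence $\|w(s)\|_2^2\le16\delta^2+16\|\nabla_sz(s)\|_2^2$. Together with (3), this bounds $w$, $\nabla w$ and $du$ by $C\delta$ in $L^2$ of every unit square. Since $|d|w||\le|\nabla w|$, Sobolev's inequality gives $\|w\|_{\rm ul}\le C\delta$.

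*Step 2: the sup bound.* Where $|w|>\delta$ we have $\kappa=0$, and (3) gives
$$(\nabla_s^2+\nabla_t^2)w=\nabla_sw-\nabla^2W\,(w-\nabla_sw)-\partial_t\nabla W .$$
On this set $f=|w|^2$ therefore satisfies $\Delta f\ge-Cf$ and $-f_s=2\langle w,u_t-w\rangle$.

Put $g=\max(f,\delta^2)$ and $\beta=2|\dot x|/\delta$, so that $\|\beta\|_2\le4$. We claim that
$$
\int_Z dg\cdot d\varphi\le C\int_Zg\varphi+\int_{s=0}\beta g\varphi \tag{7}
$$
for all compactly supported $\varphi\in W^{1,4}(Z)$ with $\varphi\ge0$. The last term is absent if $I=\mathbb R$.

To see this, approximate $g$ by $\psi(f)$, where $\psi$ is smooth and convex, $0\le\psi'\le1$, and $\psi$ is constant near $[0,\delta^2]$. Then $\Delta\psi(f)\ge-Cf$, and $\psi(f)$ is constant near $s=T$. Integrate by parts over $\{s\ge\sigma\}$. The boundary term is
$$2\int_{s=\sigma}\varphi\,\psi'(f)\langle w,u_t-w\rangle .$$
It converges as $\sigma\to0$, by continuity of slices in $H^{1/2}$. Since $2|w||\dot x|\le\beta g$, we obtain (7).

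Now apply Moser iteration. For a local cutoff $\chi$ and $p\ge1$, test (7) with $\chi^2g^{2p-1}$. The boundary term is at most $4\|\chi g^p\|^2_{L^4(\partial Z)}$. It is absorbed using the trace inequality $\|h\|^2_{L^4(\partial Z)}\le C\|h\|_{H^1}^{3/2}\|h\|_2^{1/2}$. This gives
$$\|\chi g^p\|_{H^1}\le Cp^2\big\|(\chi+|d\chi|)g^p\big\|_2 .$$
Iterating with $H^1\subset L^4$ bounds $g$ on a unit square by $C$ times its $L^2$ norm on a concentric square of side $3$. By Step 1, $g\le C\delta^2$.

*Step 3: the gradient bound.* Let $\bar\partial$ be the principal part of $D$. By (5), (6) and Step 2,
$$|\bar\partial z|\le C\delta|dz|+C\delta .$$
Work on an interior disc or a boundary half-disc of fixed size, with a cutoff $\chi$.

At $s=0$, let $u^0$ be a local $\mathbb R^N$-valued extension of $x$ with $\|du^0\|_4\le C\delta$. It exists because, in one dimension, $H^1$ embeds in the trace space $W^{3/4,4}$. Elsewhere let $u^0$ be the mean of $u$. By Step 1 and the Sobolev–Poincaré inequality, $\|u-u^0\|_4\le C\delta$.

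One of the two components of $\chi\cdot(u-u^0,w)$ vanishes on $\partial Z$. So the Calderón–Zygmund inequality applies to this map, and gives
$$\|\chi\,dz\|_4\le C\delta\|\chi\,dz\|_4+C\delta .$$
Absorbing the first term finishes the proof. ∎

By Sobolev embedding and elliptic regularity, admissible solutions are uniformly Hölder continuous. They are also uniformly bounded in every $C^k$ at any fixed positive distance from $\partial Z$. The $C^k$ bounds may depend on $J$ and $V$.

## 3. A weighted identity

Let $Z=[0,T]\times\mathbb T$ or $[0,\infty)\times\mathbb T$. For $\zeta=(\xi,\eta):Z\to\mathbb R^{2N}$ put $\hat\zeta=e^{-s/2}\zeta$. Define Hilbert spaces $\mathcal L$ and $\mathcal H$ by the norms
$$\|\zeta\|^2_{\mathcal L}=\int_Z|\hat\zeta|^2,\qquad\|\zeta\|^2_{\mathcal H}=\int_Z|d\hat\zeta|^2+\tfrac14|\hat\zeta|^2 .$$
On loops of class $H^{1/2}$ define
$$\Omega(\xi,\eta)=\int_{\mathbb T}2\langle\eta,\xi_t\rangle+\tfrac12|\xi|^2-\tfrac12|\eta|^2 .$$

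We have $e^{-s/2}D\zeta=(\hat\xi_s-\hat\eta_t+\frac12\hat\xi,\ \hat\eta_s+\hat\xi_t-\frac12\hat\eta)$. Its squared length is
$$|d\hat\zeta|^2+\tfrac14|\hat\zeta|^2+\partial_s\Big(2\langle\hat\eta,\hat\xi_t\rangle+\tfrac12|\hat\xi|^2-\tfrac12|\hat\eta|^2\Big)-\partial_t\Big(2\langle\hat\eta,\hat\xi_s\rangle+\langle\hat\xi,\hat\eta\rangle\Big).$$
By integration and density, every $\zeta\in\mathcal H$ satisfies
$$
\|D\zeta\|_{\mathcal L}^2=\|\zeta\|_{\mathcal H}^2-\Omega(\zeta(0))+e^{-T}\Omega(\zeta(T)). \tag{8}
$$
The last term is absent on the half-cylinder.

Call an operator $K\zeta=K_1\,d\zeta+K_0\zeta$ *small* if $\|K_1\|_\infty+\|K_0\|_{\rm ul}\le C\delta$. Using $H^1\subset L^4$ on unit squares and summing, we get
$$\|K\zeta\|_{\mathcal L}\le C\delta\|\zeta\|_{\mathcal H}\le\tfrac12\|\zeta\|_{\mathcal H}.$$

**Lemma 2.** *Let $K$ be small.*

(a) *Suppose $\zeta\in\mathcal H$ solves $D\zeta=K\zeta$, with $\eta(T)=0$ if $T$ is finite. Then $\Omega(\zeta(0))\ge\frac34\|\zeta\|^2_{\mathcal H}$. In particular, $\xi(0)=0$ implies $\zeta=0$.*

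(b) *On the half-cylinder, the map $\zeta\mapsto((D-K)\zeta,\xi(0))$ is an isomorphism $\mathcal H\to\mathcal L\times H^{1/2}$. Its inverse is bounded independently of $K$.*

*Proof.* Part (a) follows from (8), because $\Omega(\xi,0)\ge0\ge\Omega(0,\eta)$.

For (b), let $\mathcal H_0=\{\xi(0)=0\}$. By (8), $\|\zeta\|_{\mathcal H}\le\|D\zeta\|_{\mathcal L}$ on $\mathcal H_0$. So $D|_{\mathcal H_0}$ is injective with closed range. On the Fourier mode $e^{ikt}$ it acts on $\hat\zeta$ as
$$\frac d{ds}+\begin{pmatrix}1/2&-ik\\ ik&-1/2\end{pmatrix}\otimes 1_N .$$
The matrix has $N$ positive and $N$ negative eigenvalues, and there are $N$ boundary conditions. This operator on the half-line thus has index zero, and so is onto.

Therefore $D:\mathcal H_0\to\mathcal L$ is invertible, with inverse of norm at most $1$. By a Neumann series, $D-K$ has an inverse of norm at most $2$. Nonzero boundary values are handled by a fixed extension operator. ∎

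## 4. Proof of Theorem A

### 4.1 Uniqueness

Let $z,z'$ be admissible half-cylinders. By Lemma 1, $\zeta=z'-z$ lies in $\mathcal H$. Subtracting the equations (5) gives $D\zeta=K_{z,z'}\zeta$, where
$$K_{z,z'}\zeta=P(z')\,d\zeta+\int_0^1\Big[\big(\partial_zP(z_\theta)\zeta\big)dz+\partial_zQ(z_\theta)\zeta\Big]d\theta,\qquad z_\theta=(1-\theta)z+\theta z'.$$
This operator is small by (6) and Lemma 1, whether or not $z$ and $z'$ are close. If $u(0)=u'(0)$, Lemma 2(a) gives $z=z'$.

Note that $D\zeta=K_{z,z}\zeta$ is the linearized Floer equation.

### 4.2 Existence

Let $x$ be smooth with $\|\dot x\|_2<2\delta$, and fix $T\ge10$. We first solve (3) with $u(0)=x$ and $w(T)=0$.

By the Palais–Smale condition for the energy, the component of $x$ in $\{\|\dot x\|_2<2\delta\}$ contains a closed geodesic $x^0$, possibly constant. Join $x^0$ to $x^1=x$ by a smooth path of smooth loops $x^\theta$ in this set.

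Consider the problem with data $x^\theta$, $\theta W$ and $J^\theta=J_1(1+\kappa)^\theta$. Each $J^\theta$ is compatible, because $1+\kappa$ is symmetric, positive and symplectic. Lemma 1 and (6) apply uniformly in $\theta$. At $\theta=0$ there is the solution
$$u(s,t)=x^0(t),\qquad w(s,t)=(1-e^{s-T})\,\dot x^0(t).$$

The set of $\theta$ for which a solution exists is closed. Indeed, Lemma 1 gives subsequences converging uniformly and weakly in $W^{1,4}$, and (5) passes to such limits. The limits are smooth by boundary regularity.

The set is also open. The linearization is a Cauchy–Riemann operator on an annulus, with the vertical and the horizontal subbundle as boundary conditions. These Lagrangian subbundles extend over the annulus and are homotopic. So the total Maslov index is zero, and hence so is the Fredholm index. The kernel vanishes by Lemma 2(a), and the implicit function theorem applies.

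Thus a solution exists at $\theta=1$. Now approximate any $x\in\mathcal U$ in $H^1$ by smooth loops and let $T\to\infty$. By Lemma 1, a subsequence converges, locally uniformly and weakly in $W^{1,4}_{\rm loc}$, to a finite energy half-cylinder over $x$. This proves part 1, on all of $\mathcal U$.

### 4.3 Dependence on the initial loop

For $x,y\in\mathcal U$, let $G_{x,y}:H^{1/2}(\mathbb T,\mathbb R^N)\to\mathcal H$ send $\xi_0$ to the solution of $D\zeta=K_{z_x,z_y}\zeta$ with $\xi(0)=\xi_0$. These operators are uniformly bounded by Lemma 2(b), and
$$
z_y-z_x=G_{x,y}(y-x). \tag{9}
$$
So $z_x$ depends continuously on $x$ in $\mathcal H$. By Lemma 1 it does so in $C^0_{\rm loc}$ as well, and in $C^\infty_{\rm loc}$ for $s>0$.

It follows that $K_{z_x,z_y}:\mathcal H\to\mathcal L$ is strongly continuous in $(x,y)$. Indeed, these operators are uniformly bounded, and continuity on smooth compactly supported $\zeta$ is immediate from the formula. By the resolvent identity, $G_{x,y}$ is strongly continuous.

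The inclusion $H^1\subset H^{1/2}$ is compact, so $G_{x,y}:H^1\to\mathcal H$ is norm continuous. By (9), the map $x\mapsto z_x$ is $C^1$, with derivative $G_{x,x}$.

Fix $s>0$. The first component of $G_{x,y}\xi_0$ at time $s$ defines a norm continuous family of operators $H^1\to H^{1/2}$. By interior elliptic estimates this family is uniformly bounded into $H^2$. By interpolation it is norm continuous into $H^1$.

Hence $\Phi_s:\mathcal U\to\Lambda$ is $C^1$ and its derivatives are compact operators. Its image is relatively compact by the $C^k$ bounds.

### 4.4 The classical action decreases

Let $z$ be admissible on $[0,\infty)\times\mathbb T$ or $\mathbb R\times\mathbb T$, and let $s_0$ be an interior time. Put $r=w-u_t$. Integration by parts gives
$$
\frac d{ds}S(u)=-\int\langle\nabla_tw+\nabla W,u_s\rangle\,dt-\int\langle r,\partial_tu_s\rangle\,dt. \tag{10}
$$
We control the last term with Lemma 2.

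The ambient derivative $z_s$ solves $Dz_s=K_{z,z}z_s$. By (3), $r$ equals $w_s-\mathrm{II}(u_s,w)$ plus the vertical part of $\kappa\nabla_sz$. Therefore
$$\zeta:=(u_s,r)=(1+E)z_s$$
for a matrix function $E$ with $|E|\le C\delta$ and $|dE|\le C(\delta+|dz|)$. Thus $D\zeta=K\zeta$ for the small operator
$$K=(K_{z,z}+D\circ E)\circ(1+E)^{-1}.$$

On $[s_0,\infty)\times\mathbb T$ the map $\zeta$ is bounded in $C^1$, so it lies in $\mathcal H$. Lemma 2(a) gives $\Omega(\zeta(s_0))\ge0$, that is,
$$-\int\langle r,\partial_tu_s\rangle\,dt\le\tfrac14\|u_s\|_2^2-\tfrac14\|r\|_2^2 .$$
Insert this in (10) and use (3):
$$
\frac d{ds}S(u)\le-\tfrac34\|u_s\|_2^2-\tfrac14\|\nabla_sw\|_2^2+C\delta\|\nabla_sz\|_2^2\le-\tfrac18\|\nabla_sz\|_2^2. \tag{11}
$$
Undoing the rescaling gives the inequality in part 2.

For smooth $x$, the half-cylinder $z_x$ is smooth up to the boundary, so $S(\Phi_sx)\le S(x)$. By §4.3 this extends to all $x\in\mathcal U$. Thus $\Phi_s$ preserves $\mathcal U$ and the sublevel sets in it. Uniqueness gives $\Phi_{s+s'}=\Phi_s\Phi_{s'}$.

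To prove continuity at $s=0$, let $x_n\to x$ and $s_n\to0$. The Hölder bound gives $\Phi_{s_n}x_n\to x$ uniformly. Also $\limsup S(\Phi_{s_n}x_n)\le S(x)$. Together these imply convergence in $H^1$.

Finally, suppose the left side of (11) vanishes at $s_0$. Then $u(s_0)$ is critical by (3). So $z$ is stationary for $s\ge s_0$ by uniqueness, and for all $s$ by unique continuation. This proves part 2.

### 4.5 The heat flow limit

Return to the original variables, take $J=J_\varepsilon$, and put $(u,v)(s,t)=z_x(s/\varepsilon,t)$. Then $u_s=\nabla_tv+\nabla V$. As in Step 1 of Lemma 1,
$$\iint|u_s|^2+\varepsilon^{-2}|v-u_t|^2\le S(x)+\max|V| .$$
By part 2, $u_t$ is bounded in $L^\infty_sL^2_t$. Hence the maps $u$ are equicontinuous as $\varepsilon\to0$.

On each $[0,T]\times S^1$, both $v$ and $\nabla_tv$ are bounded in $L^2$. So $v$ is bounded in $L^2_sL^\infty_t$, and $v_t=\nabla_tv+\mathrm{II}(u_t,v)$ is bounded in $L^2$.

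Along a subsequence, $u\to\bar u$ uniformly and $(u_s,v,v_t)\rightharpoonup(\bar u_s,\bar u_t,\bar u_{tt})$ in $L^2$. Since $\nabla_tv$ is the tangential part of $v_t$, the limit solves
$$\bar u_s=\bar u_{tt}-\mathrm{II}(\bar u_t,\bar u_t)+\nabla V,\qquad\bar u(0)=x .$$

Solutions with $\bar u_s,\bar u_{tt}\in L^2$ are unique. The difference $\xi$ of two of them satisfies $\frac d{ds}\|\xi\|_2^2\le\mathrm{const}\cdot m^2\|\xi\|_2^2$, where $m=1+\|\bar u_t\|_\infty+\|\bar u'_t\|_\infty$ lies in $L^2(0,T)$. Gronwall's lemma gives $\xi=0$. This proves part 3. ∎

## 5. Proof of Theorem B

By Lemma 1 and elliptic regularity, $\mathcal X^b$ is compact.

Let $z\in\mathcal X^b$. Finite energy gives times $s_n\to-\infty$ at which $\|w-u_t\|_2\to0$. By (11) and (1),
$$S(u(0))\le S(u(s_n))\le b+o(1).$$
So $X^b\subset\Lambda^b$. By §4.1, $u(0)$ determines $z$ for $s\ge0$, and by unique continuation for all $s$. Thus $\mathrm{ev}$ is an embedding. It conjugates translation in $s$ to $\Phi$, so $\Phi$ restricts to a flow on $X^b$.

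We claim that
$$
\text{every neighbourhood of }X^b\text{ in }\Lambda^b\text{ contains }\Phi_s(\Lambda^b)\text{ for all large }s. \tag{12}
$$
Indeed, let $x_n\in\Lambda^b$ and $s_n\to\infty$. By Lemma 1, a subsequence of $z_{x_n}(s_n+\cdot)$ converges in $C^\infty_{\rm loc}$ to an element of $\mathcal X^b$. This proves (12).

Let $Y$ be an ANR. A map $f:X^b\to Y$ extends to a map $\tilde f$ on a neighbourhood. By (12), $\tilde f\circ\Phi_s$ is defined on $\Lambda^b$ for large $s$. Its restriction to $X^b$ is $f\circ\Phi_s\simeq f$. This proves surjectivity.

Suppose $f_0,f_1:\Lambda^b\to Y$ are homotopic on $X^b$. The resulting map on $(X^b\times[0,1])\cup(\Lambda^b\times\{0,1\})$ extends to a neighbourhood. So $f_0$ and $f_1$ are homotopic on a neighbourhood of $X^b$. By (12), for large $s$,
$$f_0\simeq f_0\circ\Phi_s\simeq f_1\circ\Phi_s\simeq f_1 .$$
This proves injectivity. Taking ANR models of Eilenberg–MacLane spaces gives the statement about Čech cohomology.

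For $J=J_\varepsilon$, equation (2) is $G$-invariant, where a reflection of the circle also sends $v$ to $-v$. By uniqueness, $\Phi$ is equivariant. The same argument then applies with invariant neighbourhoods. ∎

## 6. Proof of Theorem C

### 6.1 Preliminaries

We first check that regular data exist. In the rescaled variables, a critical point $x\in\mathcal U$ has $\min|\dot x|\le2\delta\sqrt\varepsilon\le2\delta^2$. By (4), the oscillation of $|\dot x|$ is at most $\delta^2$. So all the orbits lie in $\{|w|<\delta\}$, and every trajectory meets the region where $J$ may be varied. The transversality argument of [FHS, §§4–5] perturbs $J$ near one point from a dense subset of a trajectory. It therefore shows that regular $J$ are dense among thin ones.

We use the following known results.

**(F) Floer moduli spaces.** For regular data, trajectories converge exponentially to orbits at both ends. The Fredholm index is $\operatorname{ind}x-\operatorname{ind}y$ [We1]. For $x\ne y$, the space $\overline{\mathcal M}(x,y)$ is a compact topological manifold of dimension $\operatorname{ind}x-\operatorname{ind}y-1$, whose boundary consists of the broken trajectories [Pa, Appendix C], [Lar, §6]. These results apply because $\omega$ is exact and, by Lemma 1, all trajectories lie in a compact set.

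**(R1) Adjunction.** If $A_0\subset A$ and $A'$ are compact ANRs and $f:A_0\to A'$ is continuous, then $A\cup_fA'$ is an ANR [Bo, Chapter V].

**(R2) Cell-like maps.** A continuous surjection between finite-dimensional compact ANRs with contractible fibres is a homotopy equivalence [Lac].

**(I) Invariant manifolds.** A hyperbolic fixed point of a $C^1$ map of a Banach space, not necessarily invertible, has $C^1$ local stable and unstable manifolds tangent to the spectral subspaces. They consist of the points with a forward, respectively backward, orbit in a small neighbourhood. These orbits converge exponentially to the fixed point, and tangent vectors to the manifolds decay exponentially along them [HL, §3].

### 6.2 The deformation retraction

Let $W^u(x)\subset X^b$ be the set of points whose orbit tends to $x$ as $s\to-\infty$. Let $X_k$ be the union of the $W^u(x)$ with $S(x)\le b$ and $\operatorname{ind}x\le k$.

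The function $S$ strictly decreases along nonconstant trajectories. So there is a map
$$e:\overline{\mathcal M}(x,y)\times[S(y),S(x)]\to X^b$$
sending $(\gamma,c)$ to the point of $\gamma$ at which $S=c$. Here the ends and breaking points count as points of $\gamma$. The map $e$ is continuous, because convergence of broken trajectories implies Hausdorff convergence of their images.

By (F), the domain of $e$ is a compact manifold with boundary. Its interior maps bijectively onto the set of points on unbroken trajectories from $x$ to $y$. Its boundary maps to critical points and to trajectories with a smaller action difference.

Start with the finite set of critical points and attach these manifolds in order of increasing action difference. Each stage maps to its image by a continuous bijection from a compact space to a Hausdorff space, hence by a homeomorphism. By (R1), $X^b$ is a finite-dimensional compact ANR. The index drops along trajectories, so the same construction works for each $X_k$.

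Since $b$ is a regular value, $\Lambda^b$ is a Hilbert manifold with boundary, and so an ANR. Theorem B with $Y=X^b$ gives a left homotopy inverse of the inclusion $X^b\subset\Lambda^b$. Theorem B with $Y=\Lambda^b$ shows that it is also a right homotopy inverse. A closed inclusion of ANRs is a cofibration, so $X^b$ is a strong deformation retract. This proves part 1.

### 6.3 The classifying space

The space $B\mathcal C^b$ is built from finitely many pieces
$$\overline{\mathcal M}(x_0,x_1)\times\dots\times\overline{\mathcal M}(x_{k-1},x_k)\times\Delta^k,\qquad S(x_0)>\dots>S(x_k),$$
attached along the parts lying over $\partial\Delta^k$. By (R1) it is a finite-dimensional compact ANR. Define
$$\pi:B\mathcal C^b\to X^b,\qquad\pi(\gamma_1,\dots,\gamma_k;\mu)=e\Big(\gamma_1\cdots\gamma_k,\ \sum\mu_iS(x_i)\Big),$$
with $\pi(x)=x$ on vertices. This respects the face identifications and the inclusions for different $b$. By (R2) and part 1, it suffices to show that each fibre is nonempty and contractible.

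Let $\tilde B$ be the compact space of pairs $(\gamma,\mu)$, where $\gamma$ is a morphism and $\mu$ is a probability measure on the critical points lying on $\gamma$. Cut $\gamma$ at the support of $\mu$ and discard the two outer pieces. This defines a surjection $\tau:\tilde B\to B\mathcal C^b$. It is continuous, since the pieces above form a finite closed cover of $\tilde B$ on which $\tau$ restricts to the characteristic maps. By compactness it is a quotient map.

Fix $p\in X^b$. Let $\gamma_p$ be the unique unbroken trajectory through $p$, or the identity if $p$ is critical. Let $\mu_p$ be the probability measure on the ends of $\gamma_p$ with $\int S\,d\mu_p=S(p)$. Then
$$(\pi\tau)^{-1}(p)=\Big\{(\gamma,\mu):\ \gamma\text{ contains }\gamma_p,\ \int S\,d\mu=S(p)\Big\}.$$
The homotopy $(\gamma,(1-\theta)\mu+\theta\mu_p)$ preserves this set. It descends through $\tau$, because the part of $\gamma$ between the extreme points of the support of $\mu$ already contains $\gamma_p$. It contracts $\pi^{-1}(p)$ to $\tau(\gamma_p,\mu_p)$. This proves part 2.

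### 6.4 The cells

Let $x$ be a critical point, let $q$ be the Hessian quadratic form of $S$ at $x$, and put $L_s=d\Phi_s(x)$. By (11) and Cauchy–Schwarz,
$$S(\Phi_sy)\le S(y)-\frac1{8s}\|\Phi_sy-y\|_2^2 .$$
Expanding to second order at $y=x$ gives
$$q(L_s\xi)\le q(\xi)-\frac1{4s}\|L_s\xi-\xi\|_2^2 .$$

Suppose $q(L_1\xi)=q(\xi)$. Then $L_s\xi=\xi$ for $s\le1$, and so for all $s$. By Lemma 2(a), the solution $G_{x,x}\xi$ of the linearized Floer equation is independent of $s$. Thus $\xi$ is a periodic Jacobi field, and $\xi=0$ by nondegeneracy.

So $q(L_1\xi)<q(\xi)$ for all $\xi\ne0$. After complexifying, this shows that the compact operator $L_1$ has no spectrum on the unit circle. Iterating the inequality shows that $q$ is negative definite on the unstable subspace $E^u(x)$ and positive definite on the stable subspace. Hence $\dim E^u(x)=\operatorname{ind}x$.

Apply (I) to $\Phi_1$. The half-cylinders over a backward orbit fit together to a complete trajectory, so $W^u_{\rm loc}(x)\subset W^u(x)$.

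Write $W^u_{\rm loc}(x)$ as a graph over $E^u(x)$. The derivative of $S$ along the radial vector field at $\xi$ is $q(\xi)+o(|\xi|^2)$, which is negative for small $\xi\ne0$. So for small $\rho>0$, the condition $S\ge S(x)-\rho$ cuts out a closed $C^1$ disc $\mathbb D_x$ around $x$ in $W^u_{\rm loc}(x)$.

By the characterization in (I), every orbit in $W^u(x)$ lies in $\mathbb D_x$ for $s\ll0$ and can leave it only through $\partial\mathbb D_x$. Since $S$ strictly decreases, each nonconstant orbit crosses $\partial\mathbb D_x$ exactly once, and the crossing time is continuous. Therefore
$$W^u(x)\cong\mathbb D_x\cup\big(\partial\mathbb D_x\times[0,\infty)\big)\cong\mathbb R^{\operatorname{ind}x}.$$

If $\operatorname{ind}x=k$, then by (F) the closure of $W^u(x)$ lies in $W^u(x)\cup X_{k-1}$. So $X_k/X_{k-1}$ is a wedge of $k$-spheres, one for each critical point of index $k$. Orient each $E^u(x)$. The groups $H_k(X_k,X_{k-1})$ then form a free complex, with basis the critical points, which computes the homology of $X^b$ with any coefficients.

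### 6.5 The differential

Let $\operatorname{ind}x=k$ and $\operatorname{ind}y=k-1$. Let $Y$ be $X_k$ with the interiors of all the index $k$ discs removed. By excision, the generator $[x]$ maps to $[\mathbb D_x]$ in $H_k(X_k,Y)$. So $\partial[x]$ maps to $[\partial\mathbb D_x]$ in $H_{k-1}(Y,X_{k-2})$.

Let $\Gamma\subset Y$ be the set of points flowing to $y$. By (F) it consists of $y$ and finitely many forward half-orbits, so it is compact.

Near $y$ in $\Lambda$, choose a $C^1$ submersion $g$ to $E^u(y)$ with zero set $W^s_{\rm loc}(y)$ and with $dg(y)$ the spectral projection. For a large even integer $n$, the map $h=g\circ\Phi_n$ is defined near $\Gamma$, and its zero set in $Y$ is $\Gamma$.

Choose a compact neighbourhood $Y'$ of $\Gamma$ in $Y$ that lies in the domain of $h$ and misses $X_{k-1}\setminus W^u(y)$. Choose a small ball about $0\in E^u(y)$ that misses the image of the frontier of $Y'$. Collapsing the complement of this ball turns $h$ into a map
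$$c_y:(Y,X_{k-2})\to(S^{k-1},*),$$
constant outside $Y'$.

On $X_{k-1}/X_{k-2}$, this map is constant on all spheres except that of $y$. There it has degree one, because $y$ is the only zero of $h$ and $\det(L_n|_{E^u(y)})>0$. Hence the coefficient of $y$ in $\partial[x]$ is the degree of $c_y|_{\partial\mathbb D_x}$.

The zeros of $h$ on $\partial\mathbb D_x$ correspond bijectively to the Floer trajectories from $x$ to $y$. It remains to show that each zero $p$ is nondegenerate.

Let $\xi\in T_p\partial\mathbb D_x$ satisfy $dh(p)\xi=0$. Then $\xi$ is tangent to $W^u_{\rm loc}(x)$, and $d\Phi_n\xi$ is tangent to $W^s_{\rm loc}(y)$. By (I), $\xi$ has a two-sided orbit under $d\Phi_1$ that decays exponentially in both directions. The corresponding linearized half-cylinders from §4.3 agree on overlaps by Lemma 2. They form an exponentially decaying solution of the linearized Floer equation on $\mathbb R\times\mathbb T$.

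By regularity, the space of such solutions is one-dimensional and spanned by $z_s$. So $\xi$ is a multiple of $u_s$. But $dS(\xi)=0$, whereas $dS(u_s)<0$. Hence $\xi=0$.

Each trajectory therefore contributes $\pm1$, the intersection sign of the oriented unstable sphere with the co-oriented stable manifold. Together with part 1, this proves part 3. ∎

## 7. Theorem B fails for general $J$

**Proposition.** *On the flat torus $M=\mathbb R^2/\mathbb Z^2$ there are $V$, $a$ and a compatible $J$, equal to $J_\varepsilon$ outside a compact set, such that $\Lambda^a$ is contractible but $\check H^1(\mathcal X^a;\mathbb Z)\ne0$.*

*Proof.* Take a $C^2$-small autonomous Morse function $V$ and a regular value $a$ of $-V$. Choose them so that $\{-V\le a\}$ is a disc containing exactly three critical points: a saddle $x$ and two maxima $y,y'$ of $V$ of equal height.

Noncontractible loops have action greater than $a$. Contractible critical loops are constant by Wirtinger's inequality. So $S$ has exactly three critical points in $\Lambda^a$, of indices $1,0,0$, and they lie in one component. Thus $\Lambda^a$ is contractible.

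For autonomous $J$, the $t$-independent solutions of (2) are the integral curves of $JX_H$. For $J_\varepsilon$ these include:

* a gradient line $\gamma$ of $V$ from $x$ to $y$ in the zero section;
* a vertical ray $\gamma_1$ leaving $x$;
* a gradient line $\gamma_2\ne\gamma$ in the zero section entering $y$.

Choose $V(x)<c_1<c_2<V(y)$. The gradient flow identifies $H^{-1}[c_1,c_2]$ with $\Sigma\times[c_1,c_2]$, where $\Sigma$ is a connected $3$-manifold. The map $\pi_1\Sigma\to\pi_1M$ is onto, because $\Sigma\to M$ has a section over the complement of the disc.

We can therefore join $\gamma_1\cap\{H\le c_1\}$ to $\gamma_2\cap\{H\ge c_2\}$ to form a smooth curve $\gamma'$ from $x$ to $y$. We choose it disjoint from $\gamma$, with $dH(\dot\gamma')>0$, and such that the loop formed by $\gamma$ and $\gamma'$ is noncontractible.

Since $\omega(X_H,\dot\gamma')=dH(\dot\gamma')>0$, we can change $J_\varepsilon$ near the middle part of $\gamma'$ to a compatible $J$ with $JX_H=\dot\gamma'$. Then $\gamma$ and $\gamma'$ are both Floer trajectories of action at most $a$. Their translates, together with $x$ and $y$, form a circle in $\mathcal X^a$. The map $\mathcal X^a\to M$, $z\mapsto u(0,0)$, is essential on this circle. So it pulls back some class in $H^1(M;\mathbb Z)$ nontrivially. ∎
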